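\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cat}{\mathscr{C}_\g^0}
\newcommand{\qK}{\mathbb{K}}
\newcommand{\Gr}{\overline{\mathbb{G}}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vP}{\mathrm{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\tC}{\widetilde{C}}
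\newcommand{\La}{\Lambda}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfv}{\mathbf{v}}

\title[Braid group actions via $t$-commutators and recurrences]
{Braid group actions of type $A$ via $t$-commutators and linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Li and Park proved that Fraser's braid group action on the infinite Grassmannian cluster algebra agrees with the braid group action on the Grothendieck ring of the Hernandez--Leclerc category of type $A_n^{(1)}$. We give a short elementary proof. One action is computed from a single $t$-commutator identity, the other by substitution in a linear recurrence, and the two answers are the same table.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cat$ be the Hernandez--Leclerc category of finite-dimensional modules over the quantum affine algebra $U_q'(\g)$ of type $A_n^{(1)}$ (\cite{HL10}). Its Grothendieck ring $K(\cat)$ is deformed by the \emph{quantum Grothendieck ring} $K_t(\cat)$ (\cite{Her04,Nak04,VV03}), which over $\Q(t^{1/2})$ has a presentation known as the \emph{bosonic extension} (\cite{HL15}). Kashiwara, Kim, Oh and Park used this presentation to define braid symmetries $\bT_1,\ldots,\bT_n$ (\cite{KKOP21,KKOP24}, see also \cite{JLO23}). They showed in \cite{KKOP24} that the $\bT_i$ permute the simple modules according to Park's operators $\bR_i$ on the \emph{extended crystal} (\cite{KP22,P23}).

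The ring $K(\cat)$ is also isomorphic to the \emph{infinite Grassmannian cluster algebra} $\Gr_{n+1}$, by a map $\Omega_n$ that sends fundamental modules to Pl\"ucker coordinates (\cite{HL10,CDFL20,LP24}). Fraser's braid group action on configurations of vectors (\cite{Fra20}) induces operators $\sigma_1,\ldots,\sigma_n$ on $\Gr_{n+1}$. The main theorem of Li and Park (\cite[Theorem 5.5]{LP24}) is that the square
$$
\xymatrix{
K(\cat) \ar[d]_{\bT_i} \ar[rr]^{\Omega_n} && \Gr_{n+1} \ar[d]^{\sigma_i} \\
K(\cat) \ar[rr]^{\Omega_n} && \Gr_{n+1}
}
$$
commutes for all $n$ and $i$. Their proof, the only one known to us, reaches $\bT_1$ indirectly. It evaluates $\bR_1$ on multisegments, passes to $\bT_1$ by the global basis theorem of \cite{KKOP24}, and expands the resulting simple modules by an exact sequence from the theory of $R$-matrices. The outcome is then matched, case by case, with a computation of $\sigma_1$ by Pl\"ucker relations.

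Here we prove the theorem (Theorem \ref{Thm: main}) directly from the formulas that define the two actions. Crystals, global bases and $R$-matrices play no part. Put $m=n+1$, and label the fundamental modules by pairs of integers $(a,c)$ with $a<c<a+m$. There are two steps.

First, the $(q,t)$-characters $X_{a,c}$ of these modules satisfy
$$
[X_{a,b},X_{b,c}]_t=X_{a,c} \qquad (a<b<c<a+m),
$$
because the normalized $t$-commutator $[\ ,\ ]_t$ stacks two column tableaux when the result is a column and kills them otherwise (Lemma \ref{Lem: stack}). The operator $\bT_1$ is defined by the same $t$-commutator, so its values on all the $X_{a,c}$ follow in a few lines (Proposition \ref{Prop: T}). These values also show that $\bT_i$ can be specialized at $t=1$, without knowing that it preserves simple modules.

Second, the corresponding Pl\"ucker coordinates $p_{a,c}$ are the coefficients of the linear recurrence $\sum_c(-1)^cp_{a,c}v_c=0$ satisfied by the vectors on which Fraser's map acts. Rewriting the recurrence in the new vectors gives all the $\sigma_1(p_{a,c})$ at once (Proposition \ref{Prop: sigma}). The result is the table for $\bT_1$ with $t=1$.

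Beyond the constructions needed to state the theorem, we quote only the basic properties of $(q,t)$-characters and the column formula recalled in Section \ref{Sec: prelim}. The comparison with $\bR_i$ (Corollary \ref{Cor: R}) then follows from the theorem of \cite{KKOP24} mentioned above, as it does in \cite{LP24}. We use that theorem nowhere else.

The plan of reducing to $i=1$ by a shift and testing on one period of fundamental modules is taken from \cite{LP24}, and at $t=1$ our tables are equivalent to \cite[Lemmas 4.8 and 5.4]{LP24}. What is new is their derivation. The relation between the $\bT_i$ and the shift appears for functors in \cite[Section 3]{KKOP21}, and our evaluation of $\bT_1$ imitates the usual one for Lusztig's symmetries on root vectors (\cite{L93}). Our two lemmas are known in substance, and we prove them to keep the argument self-contained. Lemma \ref{Lem: stack} is a form of Dorey's rule, and it reflects the identification of fundamental modules with dual PBW vectors in \cite[Section 6]{HL15}. Its proof is a discrete version of a Poisson bracket computation in \cite{FR96}; see \cite{Li26} for a full set of relations among fundamental $(q,t)$-characters. Lemma \ref{Lem: band} is the classical dictionary between sequences of vectors and difference equations (\cite{MOST14}), which Francone and Leclerc related to $K(\cat)$ in their theory of \emph{bands} (\cite{FL25}).

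Section \ref{Sec: prelim} fixes the notation for $K_t(\cat)$ and $\bT_i$. Sections \ref{Sec: T} and \ref{Sec: Gr} carry out the two steps, and Section \ref{Sec: compare} puts them together. Section \ref{Sec: example} contains an example.

\subsection*{Convention}
\begin{enumerate}[label=\rm(\roman*)]
\item We fix $n\ge1$ and put $m:=n+1$ and $I_0:=\{1,\ldots,n\}$.
\item The symbol $\delta(P)\in\{0,1\}$ is the truth value of $P$, and $\delta_{i,j}$ is the Kronecker delta.
\item The ring $K(\cat)$ is taken with complex coefficients.
\end{enumerate}

\section{Preliminaries} \label{Sec: prelim}

This section collects the standard material that we use. The conventions are those of \cite{HL15} and \cite{LP24}.

\subsection{Quantum Grothendieck rings}
The fundamental modules of $\cat$ are the $V(Y_{i,p})$ with $i\in I_0$, $p\in\Z$ and $p-i$ odd, and $K(\cat)$ is the polynomial algebra in their classes (\cite{FR99}).

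Let $C(z)$ be the $n\times n$ matrix with entries $(z+z^{-1})\delta_{i,j}-\delta(|i-j|=1)$. Expand $(C(z)^{-1})_{ij}=\sum_u\tC_{ij}(u)z^u$ at $z=0$, so that $\tC_{ij}(u)=0$ for $u\le0$. On the group of Laurent monomials in the commuting variables $Y_{i,p}$, let $\cN$ be the skew-symmetric $\Z$-bilinear form with
\begin{equation} \label{Eq: N}
\begin{aligned}
\cN(Y_{i,p},Y_{j,s})={}&\tC_{ij}(p-s-1)-\tC_{ij}(p-s+1)\\
&-\tC_{ij}(s-p-1)+\tC_{ij}(s-p+1).
\end{aligned}
\end{equation}
The \emph{quantum torus} is the free $\Z[t^{\pm1/2}]$-module on these monomials, with the product $M*M':=t^{\cN(M,M')/2}MM'$ (\cite[Section 3]{HL15}).

The ring $K_t(\cat)$ is the $\Z[t^{\pm1/2}]$-subalgebra of the quantum torus generated by the $(q,t)$-characters of the fundamental modules. The $(q,t)$-characters $\chi_{q,t}(L)$ of the simple modules form a basis of it, and there is a ring homomorphism
$$
\ev\colon K_t(\cat)\longrightarrow K(\cat),\qquad t^{1/2}\mapsto1,\quad \chi_{q,t}(L)\mapsto[L]
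$$
(\cite{Her04,Nak04,VV03}, see also \cite[Section 5]{HL15} and \cite[Section 3]{FHOO22}). Hence any $\Z[t^{\pm1/2}]$-algebra endomorphism $F$ of $K_t(\cat)$ has a \emph{specialization}: the $\C$-algebra endomorphism of $K(\cat)$, again written $F$, with $F\circ\ev=\ev\circ F$.

\subsection{Fundamental characters}
For integers $a<c<a+m$, put
$$
X_{a,c}:=\chi_{q,t}\bigl(V(Y_{c-a,\,a+c-3})\bigr),\qquad x_a:=X_{a,a+1}.
$$
Each fundamental module occurs exactly once in this way. For $1\le k\le m$ and $r\in\Z$, let $\La_{k,r}:=Y_{k,2r+k-3}\,Y_{k-1,2r+k-2}^{-1}$, where $Y_{0,p}=Y_{m,p}=1$. The \emph{column formula} (\cite[Proposition 4.6]{Nak03}) reads
\begin{equation} \label{Eq: column}
X_{a,c}=\sum_{m\ge k_a>k_{a+1}>\cdots>k_{c-1}\ge1}\La_{k_a,a}\,\La_{k_{a+1},a+1}\cdots\La_{k_{c-1},c-1},
\end{equation}
where each summand is a commutative monomial.

The substitutions $\sh\colon Y_{i,p}\mapsto Y_{i,p+2}$ and $\D\colon Y_{i,p}\mapsto Y_{m-i,p+m}$ preserve $\cN$. They are therefore commuting automorphisms of the quantum torus, and $\D^2=\sh^m$. Since $(q,t)$-characters are compatible with spectral shifts and with the Dynkin diagram automorphism, we have
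$$
\sh(X_{a,c})=X_{a+1,c+1},\qquad \D(X_{a,c})=X_{c,a+m}.
$$
So $\sh$ and $\D$ restrict to automorphisms of $K_t(\cat)$. On fundamental modules, $\D$ is the right dual.

\subsection{Braid symmetries}
Let $\qK:=\Q(t^{1/2})\otimes_{\Z[t^{\pm1/2}]}K_t(\cat)$, and for $x,y\in\qK$ put
$$
[x,y]_t:=\frac{t^{1/2}\,x*y-t^{-1/2}\,y*x}{t-t^{-1}}.
$$
Expanding both sides shows that
\begin{equation} \label{Eq: swap}
[y,x]_t=t^{1/2}\,x*y-t\,[x,y]_t .
\end{equation}

As in \cite{LP24}, we take the $Q$-datum with height function $\xi(i)=i-1$. The associated isomorphism from the bosonic extension to $\qK$ sends the generators $f_{j,p}$ ($j\in I_0$, $p\in\Z$) to $\D^p(x_j)$ (\cite[Theorem 7.3]{HL15}). In particular, these elements generate $\qK$. Under this isomorphism, the braid symmetry $\bT_i$ ($i\in I_0$) of \cite[Theorem 2.3]{KKOP21} is the $\Q(t^{1/2})$-algebra automorphism of $\qK$ that commutes with $\D$ and satisfies, for $j\in I_0$,
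\begin{equation} \label{Eq: def T}
\bT_i(x_j)=
\begin{cases}
\D(x_i) & \text{if } j=i,\\
[x_i,x_j]_t & \text{if } |i-j|=1,\\
x_j & \text{if } |i-j|>1.
\end{cases}
\end{equation}
(In \cite{LP24} this definition is written with $\mathtt{q}=t^{-1}$.) Note that $\bT_i$ commutes with $\sh^m=\D^2$.

\section{Explicit formulas for fundamental modules} \label{Sec: T}

In this section we evaluate $\bT_1$ on every $X_{a,c}$.

\begin{lemma} \label{Lem: stack}
If $a<b<c<a+m$, then $[X_{a,b},X_{b,c}]_t=X_{a,c}$.
\end{lemma}

\begin{proof}
We claim that, whenever $d:=s-r$ satisfies $1\le d\le m-2$,
\begin{equation} \label{Eq: boxes}
N_{k,l}:=\cN(\La_{k,r},\La_{l,s})=\delta_{d,1}\bigl(2\delta(k>l)-1\bigr)\qquad(1\le k,l\le m).
\end{equation}
Since $(C(z)^{-1})_{11}=(z-z^{2m-1})/(1-z^{2m})$, we have
$$
N_{1,1}=\tC_{11}(2d+1)-\tC_{11}(2d-1)=-\delta_{d,1}.
$$
Put $A_{j,u}:=Y_{j,u-1}Y_{j,u+1}Y_{j-1,u}^{-1}Y_{j+1,u}^{-1}$. Applying $C(z)^{-1}C(z)=1$ to each of the four terms of \eqref{Eq: N} gives
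$$
\cN(Y_{i,p},A_{j,u})=2\delta_{i,j}(\delta_{p,u+1}-\delta_{p,u-1}).
$$
As $\La_{l,s}/\La_{l+1,s}=A_{l,2s+l-2}$, we get, for $l<m$ and for $k<m$ respectively,
\begin{align*}
N_{k,l}-N_{k,l+1}&=\cN(\La_{k,r},A_{l,2s+l-2})=2\delta_{d,1}\delta_{k,l+1},\\
N_{k+1,l}-N_{k,l}&=\cN(\La_{l,s},A_{k,2r+k-2})=2\delta_{d,1}\delta_{k,l}.
\end{align*}
The right side of \eqref{Eq: boxes} has the same differences and the same value at $(1,1)$. This proves the claim.

Now take summands $M=\La_{k_a,a}\cdots\La_{k_{b-1},b-1}$ of $X_{a,b}$ and $M'=\La_{k_b,b}\cdots\La_{k_{c-1},c-1}$ of $X_{b,c}$. Since $c-1-a\le m-2$, the claim applies to every pair of factors. Thus $\cN(M,M')$ is $1$ if $k_{b-1}>k_b$, and is $-1$ otherwise. Therefore
$$
[M,M']_t=\frac{t^{(1+\cN(M,M'))/2}-t^{-(1+\cN(M,M'))/2}}{t-t^{-1}}\,MM'=\delta(k_{b-1}>k_b)\,MM'.
$$
Summing over $M$ and $M'$ gives the column formula \eqref{Eq: column} for $X_{a,c}$.
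\end{proof}

\begin{prop} \label{Prop: T} \
\begin{enumerate}[label=\rm(\roman*)]
\item The automorphism $\bT_1$ acts as follows, where $3\le c\le m$ and $3\le b<c$:
\begin{equation} \label{Eq: table T}
\begin{aligned}
X_{1,2}&\mapsto X_{2,m+1}, & X_{2,m+1}&\mapsto X_{m+1,m+2},\\
X_{b,c}&\mapsto X_{b,c}, & X_{c,m+b}&\mapsto X_{c,m+b},\\
X_{2,c}&\mapsto X_{1,c}, & X_{c,m+2}&\mapsto X_{c,m+1},\\
X_{1,c}&\mapsto t^{1/2}X_{1,c}*X_{2,m+1} \quad & X_{c,m+1}&\mapsto t^{1/2}X_{c,m+1}*X_{m+1,m+2}\\
&\qquad -tX_{2,c}, & &\qquad -tX_{c,m+2}.
\end{aligned}
\end{equation}
\item For $i\in I_0$, we have $\bT_i=\sh^{i-1}\circ\bT_1\circ\sh^{1-i}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The right column is the image of the left one under $\D$, so one entry in each row suffices. The first row is part of \eqref{Eq: def T}. For the others we use Lemma \ref{Lem: stack}. The element $X_{b,c}$ is an iterated $t$-commutator of $x_b,\ldots,x_{c-1}$, which are fixed by $\bT_1$. This gives the second row. For the third, $\bT_1(X_{2,3})=[X_{1,2},X_{2,3}]_t=X_{1,3}$, and for $c>3$,
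$$
\bT_1(X_{2,c})=\bT_1\bigl([X_{2,3},X_{3,c}]_t\bigr)=[X_{1,3},X_{3,c}]_t=X_{1,c}.
$$
Finally, $\bT_1(X_{1,c})=\bT_1\bigl([X_{1,2},X_{2,c}]_t\bigr)=[X_{2,m+1},X_{1,c}]_t$. Applying $\D$, we obtain
\begin{equation} \label{Eq: last row}
\bT_1(X_{c,m+1})=[X_{m+1,m+2},X_{c,m+1}]_t .
\end{equation}
As $[X_{c,m+1},X_{m+1,m+2}]_t=X_{c,m+2}$, the fourth row follows from \eqref{Eq: swap}.

(ii) We may assume $n\ge2$. Since $\bT_1$ commutes with $\sh^m$, the case $c=m$ of \eqref{Eq: last row} gives $\bT_1(x_0)=[x_1,x_0]_t$. For the same reason $\bT_1$ fixes $x_j$ when $2-n\le j\le-1$, as then $3\le j+m\le n$. Thus \eqref{Eq: def T} with $i=1$ holds in the whole range $2-n\le j\le n$. It follows that $\sh^{i-1}\circ\bT_1\circ\sh^{1-i}$ satisfies \eqref{Eq: def T} for all $j\in I_0$. It also commutes with $\D$, so it equals $\bT_i$.
\end{proof}

The table \eqref{Eq: table T} covers every $X_{a,c}$ with $1\le a\le m$, hence every generator of $K_t(\cat)$ up to a power of $\sh^m$. So $\bT_1$ maps $K_t(\cat)$ into itself, and by (ii) so does each $\bT_i$. The specialization of $\bT_i$ is the operator on $K(\cat)$ that appears in the theorem.

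\section{Infinite Grassmannians and linear recurrences} \label{Sec: Gr}

In this section we evaluate $\sigma_1$ on a set of polynomial generators of $\Gr_m$.

\subsection{Bands}
The commutative $\C$-algebra $\Gr_m$ has generators $\vP_{i_1,\ldots,i_m}$ ($i_1,\ldots,i_m\in\Z$), alternating in the indices. Its relations are $\vP_{a,a+1,\ldots,a+m-1}=1$ for $a\in\Z$, together with the Pl\"ucker relations
\begin{equation} \label{Eq: Plucker}
\sum_{r=0}^{m}(-1)^r\,\vP_{\bfi,j_r}\,\vP_{j_0,\ldots,\widehat{j_r},\ldots,j_m}=0\qquad(\bfi\in\Z^{m-1},\ j_0<\cdots<j_m).
\end{equation}
We write $\sh$ also for the automorphism of $\Gr_m$ that adds $1$ to all indices. Put
$$
p_{a,c}:=\vP_{a,\ldots,\widehat{c},\ldots,a+m}\qquad(a\le c\le a+m),
$$
so that $p_{a,a}=p_{a,a+m}=1$ and $\sh(p_{a,c})=p_{a+1,c+1}$.

Following \cite{FL25}, we call a sequence $\bfv=(v_k)_{k\in\Z}$ in $\C^m$ a \emph{band} if $\det(v_a,\ldots,v_{a+m-1})=1$ for all $a$. Elements of $\Gr_m$ are evaluated on a band by $\vP_{i_1,\ldots,i_m}(\bfv):=\det(v_{i_1},\ldots,v_{i_m})$.

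\begin{lemma} \label{Lem: band} \
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\bfv$ be a sequence in $\C^m$ with $\det(v_1,\ldots,v_m)=1$, and let $e_{a,c}$ {\rm(}$a\le c\le a+m${\rm)} be complex numbers with $e_{a,a}=e_{a,a+m}=1$. Then
\begin{equation} \label{Eq: rec}
\sum_{c=a}^{a+m}(-1)^c\,e_{a,c}\,v_c=0\qquad\text{for all } a\in\Z
\end{equation}
if and only if $\bfv$ is a band and $e_{a,c}=p_{a,c}(\bfv)$ for all $a,c$.
\item $\Gr_m$ is the polynomial algebra in the $p_{a,c}$ with $a<c<a+m$, and its elements are determined by their values on bands.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ``if'' part is Cramer's rule. Conversely, \eqref{Eq: rec} gives $v_a\equiv(-1)^{m-1}v_{a+m}$ modulo the span of $v_{a+1},\ldots,v_{a+m-1}$. Hence $\det(v_a,\ldots,v_{a+m-1})=\det(v_{a+1},\ldots,v_{a+m})$, and $\bfv$ is a band. The coefficients in \eqref{Eq: rec} are then unique, since $v_{a+1},\ldots,v_{a+m}$ is a basis.

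(ii) By \eqref{Eq: Plucker} we have $\sum_{c=a}^{a+m}(-1)^cp_{a,c}\vP_{\bfi,c}=0$ for all $a$. So each $\vP_{\bfi,k}$ is a linear combination of $\vP_{\bfi,1},\ldots,\vP_{\bfi,m}$ whose coefficients are polynomials in the $p_{a,c}$. Treating each index in turn and using $\vP_{1,\ldots,m}=1$, we see that the $p_{a,c}$ generate $\Gr_m$. For any numbers $e_{a,c}$ as in (i), we can solve \eqref{Eq: rec} in both directions, starting from the standard basis $v_1,\ldots,v_m$. By (i), the $p_{a,c}$ with $a<c<a+m$ thus take arbitrary prescribed values on bands, and both assertions follow.
\end{proof}

\subsection{Fraser's action}
On a configuration of vectors, Fraser's first braid generator performs the replacement
$$
(v_j,\ v_{j+1})\longmapsto\Bigl(v_{j+1},\ \frac{\det(v_j,v_{j+2},\ldots,v_{j+m})}{\det(v_{j+1},v_{j+2},\ldots,v_{j+m})}\,v_{j+1}-v_j\Bigr)
$$
for all $j\equiv1\bmod m$ simultaneously (\cite[Definition 5.2 and Remark 5.6]{Fra20}). It thus takes a band $\bfv$ to the sequence $\bfv'$ with
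\begin{equation} \label{Eq: v'}
v'_j=v_{j+1},\qquad v'_{j+1}=p_{j,j+1}(\bfv)\,v_{j+1}-v_j\qquad(j\equiv1\bmod m),
\end{equation}
and $v'_k=v_k$ for all other $k$. The algebra endomorphisms $\sigma_i$ ($i\in I_0$) of $\Gr_m$ are given by
\begin{equation} \label{Eq: def sigma}
\sigma_1(\vP_{i_1,\ldots,i_m})(\bfv)=\det(v'_{i_1},\ldots,v'_{i_m}),\qquad \sigma_i=\sh^{i-1}\circ\sigma_1\circ\sh^{1-i}.
\end{equation}
They commute with $\sh^m$. These are the operators of \cite[Section 4.2]{LP24}. There $\sigma_1$ is defined by translating the indices by a multiple of $m$, applying Fraser's map for $\mathrm{Gr}(m,N)$ with $N$ a large multiple of $m$, setting the consecutive minors equal to $1$, and translating back. For large $N$ the cyclic identification of indices does not affect the vectors involved, so this is \eqref{Eq: def sigma}.

\begin{prop} \label{Prop: sigma}
If $\bfv$ is a band, then so is $\bfv'$. The map $\sigma_1$ acts as follows, where $3\le c\le m$ and $3\le b<c$:
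\begin{equation} \label{Eq: table sigma}
\begin{aligned}
p_{1,2}&\mapsto p_{2,m+1}, & p_{2,m+1}&\mapsto p_{m+1,m+2},\\
p_{b,c}&\mapsto p_{b,c}, & p_{c,m+b}&\mapsto p_{c,m+b},\\
p_{2,c}&\mapsto p_{1,c}, & p_{c,m+2}&\mapsto p_{c,m+1},\\
p_{1,c}&\mapsto p_{1,c}\,p_{2,m+1}-p_{2,c},\quad & p_{c,m+1}&\mapsto p_{c,m+1}\,p_{m+1,m+2}-p_{c,m+2}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Write $p_{a,c}$ for $p_{a,c}(\bfv)$, and put $\beta:=p_{2,m+1}$ and $\gamma:=p_{m+1,m+2}$. By \eqref{Eq: v'},
$$
v_2=v'_1,\quad p_{1,2}v_2-v_1=v'_2,\quad v_{m+2}=v'_{m+1},\quad v_{m+1}=\gamma v'_{m+1}-v'_{m+2}.
$$
We substitute these into the vanishing sums $E_a:=\sum_{c=a}^{a+m}(-1)^cp_{a,c}v_c$. This gives
\begin{align*}
\beta E_1-E_2&=-v'_1+\beta v'_2+\sum_{c=3}^m(-1)^c(\beta p_{1,c}-p_{2,c})\,v'_c+(-1)^{m+1}v'_{m+1},\\
E_1&=v'_2+\sum_{c=3}^m(-1)^cp_{1,c}\,v'_c+(-1)^{m+1}(\gamma v'_{m+1}-v'_{m+2}).
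\end{align*}
For $3\le a\le m$, only the two interior terms of $E_a$ with $c=m+1,m+2$ change:
$$
p_{a,m+1}v_{m+1}-p_{a,m+2}v_{m+2}=(\gamma p_{a,m+1}-p_{a,m+2})\,v'_{m+1}-p_{a,m+1}v'_{m+2}.
$$
We have found relations of the form \eqref{Eq: rec} for $\bfv'$, for $a=1$, for $a=2$ and for $3\le a\le m$. The same computation with indices translated by multiples of $m$ gives one for every $a$. Moreover $\det(v'_1,\ldots,v'_m)=1$, because $v'_1\wedge v'_2=v_1\wedge v_2$. By Lemma \ref{Lem: band} (i), $\bfv'$ is a band and the coefficients of these relations are the $(-1)^cp_{a,c}(\bfv')$. Reading them off shows that \eqref{Eq: table sigma} holds on every band, and hence in $\Gr_m$ by Lemma \ref{Lem: band} (ii).
\end{proof}

\section{Comparison of the actions} \label{Sec: compare}

Both $K(\cat)$ and $\Gr_{n+1}$ are polynomial algebras with variables indexed by the pairs $a<c<a+m$. The isomorphism of \cite{LP24} matches these variables:
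$$
\Omega_n\colon K(\cat)\buildrel\sim\over\longrightarrow\Gr_{n+1},\qquad \ev(X_{a,c})=[V(Y_{c-a,\,a+c-3})]\longmapsto p_{a,c}.
$$
Clearly $\Omega_n\circ\sh=\sh\circ\Omega_n$.

\begin{theorem}[{\cite[Theorem 5.5]{LP24}}] \label{Thm: main}
For all $n\ge1$ and $i\in I_0$, the maps $\Omega_n\circ\bT_i$ and $\sigma_i\circ\Omega_n$ from $K(\cat)$ to $\Gr_{n+1}$ are equal.
\end{theorem}

\begin{proof}
Applying $\Omega_n\circ\ev$ to the table \eqref{Eq: table T} produces the table \eqref{Eq: table sigma}. So the algebra homomorphisms $\Omega_n\circ\bT_1$ and $\sigma_1\circ\Omega_n$ agree on $\ev(X_{a,c})$ for $1\le a\le m$. Both commute with $\sh^m$, so they agree on all generators. The case of general $i$ follows by conjugating with $\sh^{i-1}$, in view of Proposition \ref{Prop: T} (ii) and \eqref{Eq: def sigma}.
\end{proof}

Let $\sB(\g)\subset K(\cat)$ be the set of classes of simple modules. Our $Q$-datum identifies it with the extended crystal of type $A_n$ (\cite{KP22}), so the operators $\bR_i$ of \cite{P23} act on it. Kashiwara, Kim, Oh and Park proved that $\bT_i(\chi_{q,t}(L))=\chi_{q,t}(\bR_iL)$ for every simple module $L$ in $\cat$ (\cite[Section 3]{KKOP24}; the normalized global basis is identified with the $(q,t)$-characters in \cite{KKOP25}). Applying $\ev$ and Theorem \ref{Thm: main} gives the crystal form of the result.

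\begin{corollary}[{\cite[Corollary 5.6]{LP24}}] \label{Cor: R}
For $i\in I_0$ and $b\in\sB(\g)$, we have $\sigma_i(\Omega_n(b))=\Omega_n(\bR_i(b))$. In particular, $\sigma_i$ permutes the basis $\Omega_n(\sB(\g))$ of $\Gr_{n+1}$.
\end{corollary}

\section{An example in rank \texorpdfstring{$2$}{2}} \label{Sec: example}

Let $n=2$. For each $p\in\Z$ there is exactly one fundamental module $V(Y_{i,p})$ in $\cat$, and we write $u_p$ for its $(q,t)$-character. Then $\sh(u_p)=u_{p+2}$ and $\D(u_p)=u_{p+3}$, and Lemma \ref{Lem: stack} together with its image under $\D$ says that $[u_{p-1},u_{p+1}]_t=u_p$. For $p\equiv 2i-2\bmod3$, Proposition \ref{Prop: T} becomes
$$
\bT_i(u_p)=u_{p+3},\qquad \bT_i(u_{p+1})=t^{1/2}u_{p+1}*u_{p+3}-tu_{p+2},\qquad \bT_i(u_{p+2})=u_{p+1}.
$$
For instance, $\bT_2(u_0)=t^{1/2}u_0*u_2-tu_1$. The map $\Omega_2\circ\ev$ sends $u_0,u_1,u_2$ to $\vP_{1,3,4},\vP_{1,2,4},\vP_{2,4,5}$. On the other side, $\sigma_2(\vP_{1,3,4})$ takes the value $\det(v_1,\vP_{2,4,5}(\bfv)v_3-v_2,v_4)$ on a band $\bfv$, so
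$$
\sigma_2(\vP_{1,3,4})=\vP_{1,3,4}\vP_{2,4,5}-\vP_{1,2,4}=\Omega_2\bigl(\ev(\bT_2(u_0))\bigr).
$$
This agrees with the value computed in \cite[Section 6]{LP24}.

\end{document}
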